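# Implicit regularization to all loop orders: gauge and supersymmetric field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implicit regularization (IReg) assumes a regulator which works in the physical dimension and whose surface terms vanish. We construct one at all loop orders for scalar theories, for non-abelian gauge theories with vector-like matter, and for their $N=1$ supersymmetric versions. The fields are made to depend on a few anticommuting coordinates with a Gaussian weight. This gives a local polynomial action with finitely many massive regulator fields and no higher derivatives. We prove that all its Feynman integrals converge absolutely, and that the Slavnov-Taylor and supersymmetry identities hold at finite cutoff. For scalar theories and semisimple gauge groups, the cutoff is removed by invariant counterterms whose logarithmic part is built from basic divergent integrals in one internal momentum. The same holds with supersymmetry, given the usual classification of invariant counterterms.

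## I. Introduction

A regularization is most useful when it respects the symmetries of the theory, since a broken symmetry has to be repaired by finite counterterms at every order. Dimensional regularization [2,3] respects vector-like gauge invariance but not supersymmetry. Dimensional reduction is consistent only if four-dimensional Fierz identities are given up [4], so its supersymmetry must be checked case by case (see [5] for recent multiloop checks). This motivates methods which stay in the physical dimension.

IReg is one such method. A regulator is assumed but not specified, divergences are isolated as basic integrals in one internal momentum, and surface terms are set to zero. Pontes, Baêta Scarpelli, Sampaio and Nemes [1] formulated it beyond one loop and worked out the two-loop self-energy of massless $\phi^3_6$ theory. Cherchiglia, Sampaio and Nemes [6] gave a multiloop algorithm compatible with Bogoliubov's recursion. Abelian gauge invariance was related to momentum routing invariance at all orders in [7], and non-abelian theories were renormalized at two loops in [8].

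We know of no all-order result for IReg in non-abelian or supersymmetric gauge theories. There is also an obstacle. Bruque, Cherchiglia and Pérez-Victoria [9] showed that implicit rules which assign a value to each divergent integral cannot freely use four-dimensional identities, and that their consistent versions break supersymmetry.

Explicit regulators in fixed dimension have their own difficulties. Higher covariant derivatives leave one-loop divergences, which require additional Pauli-Villars determinants [10,11]. The work closest to ours is that of Arnone, Kubyshin, Morris and Tighe [12], who combine higher derivatives with a spontaneously broken $SU(N|N)$ gauge symmetry. Their proof covers pure $SU(N)$ theory to all orders. At finite $N$ in four dimensions, however, some integrals converge only conditionally and need a pre-regularization. The BRST-invariant Pauli-Villars Lagrangian of Chabysheva and Hiller [13] has nonlocal ghost interactions. Mass deformations of finite supersymmetric theories [14] regulate only the models which embed in them.

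Here we address four questions. 1) Is there a local regulator which makes every multiloop integral absolutely convergent in the physical dimension? 2) Do its surface terms vanish, and do the non-abelian Slavnov-Taylor identities hold at finite cutoff? 3) Can the divergences be displayed as basic integrals, for arbitrary masses, and subtracted without spoiling those identities? 4) Can supersymmetry be kept as well?

We answer them affirmatively for theories whose fermions belong to a real representation, which includes QCD, super-Yang-Mills theory and supersymmetric QCD. Three known ideas enter. Anticommuting coordinates count as negative dimensions [15]. A loop of Grassmann delta functions vanishes unless it carries enough derivatives, as in supergraph power counting [16]. Broken gauge superalgebras can supply Pauli-Villars fields [12]. The new step is a Kaluza-Klein reduction on anticommuting coordinates with a Gaussian weight. It makes every unwanted mode massive while lowering the degree of divergence of each loop.

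## II. The regulator and basic divergent integrals at one loop level

We work in Euclidean dimension $D=2w$, with $\int_k\equiv\int d^Dk/(2\pi)^D$, and take $D=4$ when gauge fields or fermions are present. The original theory is renormalizable by power counting. It has a compact gauge group $G$, real scalars $\phi$ with potential $V$ expanded about $\phi=0$, and Weyl fermions $\psi$ in a real representation. A Dirac fermion in any representation $R$ is the case $R\oplus\bar R$. The rules are as follows.

**1.** Choose an integer $n\ge w+1$ and Grassmann variables $\theta^a$, $a=1,\dots,2n$. Their indices are contracted with an invertible antisymmetric matrix, which is a metric in the graded sense. We write tensor formulas as for commuting coordinates, the signs from exchanging odd objects being understood. Thus $\delta^a_a=-2n$. Define

$$\langle f\rangle=\frac{\int d^{2n}\theta\;e^{-\theta\cdot\theta/2}f(\theta)}{\int d^{2n}\theta\;e^{-\theta\cdot\theta/2}}.\tag{1}$$

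The bilinear form $\langle fh\rangle$ is nondegenerate.

**2.** Let $d$ be the exterior derivative in $\theta$, and $d^\dagger$ its adjoint with respect to (1). Integration by parts gives $\partial_a^\dagger=\theta_a-\partial_a$, so $\partial_a$ and $\partial_a^\dagger$ obey the oscillator algebra. On the finite-dimensional space of $p$-forms,

$$\ell\equiv d^\dagger d+dd^\dagger=\theta\cdot\partial-\partial\cdot\partial+p=e^{-\partial\cdot\partial/2}\,(\theta\cdot\partial+p)\,e^{\partial\cdot\partial/2}.\tag{2}$$

Hence $\ell$ is diagonalizable, with eigenvalues $j+p$, $j=0,\dots,2n$, and orthogonal eigenspaces. On functions, the multiplicity of $j$, counted with the sign of its statistics, is

$$c_j=(-1)^j\binom{2n}{j},\qquad\sum_jc_j\,j^q=0\quad(0\le q<2n).\tag{3}$$

The only zero mode is the constant function. We call it light and all other modes heavy. Since $d^2=0$, the operators $d^\dagger d/\ell$ and $dd^\dagger/\ell$ are complementary projectors on the heavy modes.

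**3.** Let every field depend on $(x,\theta)$. Add components $A_a$ to the gauge field, and add a one-form fermion $\chi_a$ in the same representation as $\psi$. With $M=(\mu,a)$, set

$$D_\mu=\partial_\mu+gA_\mu,\qquad D_a=\Lambda\partial_a+gA_a,\qquad gF_{MN}=[D_M,D_N],$$

where $\Lambda$ is the cutoff. The regulated action is

$$\begin{aligned}S_{\rm inv}=\int d^Dx\,\Big\langle&\tfrac14F_{MN}F^{MN}+\tfrac12D_M\phi\,D^M\phi+V(\phi)+\bar\psi\bar\sigma_\mu D_\mu\psi+\bar\chi^a\bar\sigma_\mu D_\mu\chi_a\\&+\big[\tfrac12\psi(m+y\phi)\psi+\chi^aD_a\psi+\tfrac12\Lambda\,\chi^a\chi_a+{\rm h.c.}\big]\Big\rangle.\end{aligned}\tag{4}$$

The conjugate terms use the same $\partial_a$ and the same average. The expression inside the average is invariant under gauge transformations depending on both $x$ and $\theta$. The Gaussian weight therefore does not break gauge invariance.

**4.** Let $s$ be the BRST operator, with $sA_M=D_Mc$ and $s\bar c=B$. As in [1], a fictitious mass separates the infrared problem from the ultraviolet one. We take the matter fields massive and give a mass $\mu$ to gluons and ghosts. The resulting soft breaking is recorded in the standard way, by an anticommuting constant $\eta$ with $s\eta=\mu$:

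$$S=S_{\rm inv}+s\!\int\!d^Dx\,\Big\langle\bar c\,\big(\partial_\mu A_\mu-\Lambda d^\dagger A-\tfrac12B\big)+\eta\mu\big(\tfrac12A_\mu A_\mu+\bar cc\big)\Big\rangle+\int\!d^Dx\,\langle K_i\,s\Phi_i\rangle.\tag{5}$$

Here $d^\dagger$ acts on the one-form $A_a$, and $K_i$ are sources for the nonlinear variations. Since $s^2=0$,

$${\cal S}(S)\equiv\int d^Dx\,\Big\langle\frac{\delta S}{\delta K_i}\frac{\delta S}{\delta\Phi_i}+B\frac{\delta S}{\delta\bar c}\Big\rangle+\mu\frac{\partial S}{\partial\eta}=0.\tag{6}$$

We assign dimensions $0,2,2,1$ to $c,\bar c,B,\eta$, so that $s$ preserves dimension.

**5.** In each graph, perform the $\theta$ integrations before the momentum integrations. Equivalently, sum over the modes in the integrand.

Let us find the spectrum. The gauge fixing cancels the mixing of $A_\mu$ with $A_a$ contained in $F_{\mu a}F_\mu{}^a$. By (2), the bosonic and ghost propagators are

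$$A_\mu:\ \frac{\delta_{\mu\nu}}{k^2+\mu^2+\Lambda^2\ell},\qquad c:\ \frac1{k^2+\mu^2+\Lambda^2\ell},\qquad A_a:\ \frac1{k^2+\Lambda^2\ell},\qquad\phi:\ \frac1{k^2+m_\phi^2+\Lambda^2\ell}.\tag{7}$$

The constant mode of $\psi$ has mass $m$. A mode of $\psi$ with $\ell=j\ge1$ mixes with the corresponding exact one-form through

$$\begin{pmatrix}m&\sqrt j\,\Lambda\\ \sqrt j\,\Lambda&\Lambda\end{pmatrix},\tag{8}$$

whose singular values are of order $\Lambda$ for $\Lambda\gg\|m\|$. The remaining modes of $\chi_a$ have mass $\Lambda$. Thus the light modes are exactly the original fields, and every other mode has a mass of order $\Lambda$.

On light fields and sources, $S$ reduces to the original action because $\langle1\rangle=1$. No term is linear in a heavy field, because heavy functions and all functions of the form $d^\dagger(\cdots)$ are orthogonal to constants. The tree amplitudes of light fields are therefore unchanged. In a loop graph, the original integrand is the term in which all lines are light.

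At one loop the basic logarithmic integral becomes

$$I_{log}(m^2)=\int_k\sum_j\frac{c_j}{(k^2+M_j^2)^w}=-b_w\sum_jc_j\ln M_j^2,\qquad b_w=\frac1{(4\pi)^w\Gamma(w)},\tag{9}$$

where $M_0=m$ and $M_j^2=j\Lambda^2$ for $j\ge1$.

As an illustration, take the massless $\phi^3_6$ bubble. With light external legs, both lines carry the same mode. Setting $\Delta_j=j\Lambda^2+x(1-x)p^2$ and using (3), the integral is

$$2b_3\sum_jc_j\int_0^1dx\,\Delta_j\ln\Delta_j=2b_3\Lambda^2\sum_{j\ge1}c_j\,j\ln j-\frac{p^2}3\Big[I_{log}(\lambda^2)-b_3\ln\frac{p^2}{\lambda^2}+\frac83b_3\Big]+O(\Lambda^{-2}).\tag{10}$$

After the mass counterterm, this is the Euclidean form of the result of [1], with the surface term equal to zero.

For pure Yang-Mills theory, use the background version of (5). A vector with its ghosts and a real adjoint scalar contribute to the running with the standard weights $\frac{11}3C_A$ and $-\frac16C_A$. The modes of $A_a$ have signed multiplicity $-2nc_j$ and squared mass $(j+1)\Lambda^2$. At zero momentum and large $\Lambda$,

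$$\frac1{g_{\rm eff}^2}=\frac1{g^2}-\frac{11}3C_A\,I_{log}(\mu^2)+\frac n3C_A\,b_2\sum_jc_j\ln(j+1).\tag{11}$$

The universal coefficient is reproduced, and $A_a$ contributes only a finite constant.

## III. N-point functions at arbitrary loop order

We first isolate the properties of (5) which the proofs use. Let the fields and sources have dimensions $d_i\ge0$. Consider a vertex local in $x$ and $\theta$, with an arbitrary $\theta$-dependent coefficient, $r$ derivatives $\partial_\mu$ and $u$ derivatives $\partial_a$. We call it *regular* if

$$r+u+\sum_{\rm legs}d_i\le D.\tag{12}$$

We call a propagator $G_{ij}$ regular if it is a finite sum of terms $P\,(k^2+{\cal M}^2)^{-1}P'$ with two properties:

- ${\cal M}^2$ is diagonalizable with positive eigenvalues, and has order at most two in $\partial_a$.
- $P$ and $P'$ are polynomials in $k$ and $\partial_a$, with $\theta$-dependent coefficients, of combined degree at most $d_i+d_j-D+2$.

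An action is regular if its vertices and propagators are. The action (5) is regular, because each $\partial_a$ comes with a factor $\Lambda$. Counterterms are treated as vertices.

Expanding $(k^2+{\cal M}^2)^{-1}$ at large $k$ gives

$$G_{ij}(k)\sim\sum_{h\ge0}G^{(h)}_{ij}(k),\tag{13}$$

where $G^{(h)}_{ij}$ is homogeneous of degree $d_i+d_j-D-h$ in $k$ and has order at most $h$ in $\partial_a$. Each $\theta$ derivative thus costs one power of momentum, on lines as well as at vertices.

**Statement 1.** *If $2n\ge D+2$, every Feynman integral of a regular action converges absolutely. This holds for light or heavy external legs, and remains true if one vertex exceeds the bound (12) by one unit.*

The proof has two parts. We first show that a connected subgraph with $L$ loops vanishes unless it carries at least $2nL$ derivatives $\partial_a$. Then we apply power counting.

Let the subgraph have $V$ vertices and $I$ lines. In the Grassmann algebra of the vertex coordinates $\theta_v$, let $\mathfrak m$ be the ideal generated by the differences $\theta^a_v-\theta^a_{v'}$. Only $2n(V-1)$ of these odd generators are linearly independent, so

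$$\mathfrak m^{2n(V-1)+1}=0.\tag{14}$$

The kernel of the identity operator is $\prod_a(\theta^a-\theta'^a)$ times a function of $\theta'$. The kernel of a line is a differential operator applied to it. By the Leibniz rule, each derivative removes at most one factor $\theta^a-\theta'^a$, whether it comes from the propagator or from an adjacent vertex. A line carrying $J_e\le2n$ derivatives therefore lies in $\mathfrak m^{2n-J_e}$. This includes a line with both ends at one vertex, which vanishes if $J_e<2n$.

If there are $J$ derivatives altogether, the product of the lines lies in $\mathfrak m^{2nI-J}$, where a non-positive power means the whole algebra. By (14), it can be nonzero only if

$$J\ge2n(I-V+1)=2nL.\tag{15}$$

The rest of the graph only multiplies this product by a function of the $\theta_v$.

Now, the mode-summed integrand is a polynomial divided by a product of factors $q_e^2+M^2$ with $M>0$. The power counting theorem [17] states that such an integral converges absolutely if, on every subspace $H$ of positive dimension obtained by fixing some line momenta, the degree of the integrand plus $\dim H$ is negative.

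The lines whose momenta vary on $H$ form a subgraph, each component of which has $L\ge1$ loops. Moreover $\dim H$ is at most $D$ times their total number of loops. Insert (13) on these lines. For one component put $J=\sum_eh_e+\sum_vu_v$, which bounds its number of $\theta$ derivatives. Its contribution to the degree plus dimension is at most

$$\begin{aligned}\omega&=DL+\sum_e(d_e+d_e'-D-h_e)+\sum_v\Big(D-u_v-\sum_{\text{legs of }v}d_i\Big)+1\\&=D+1-\sum_{\rm ext}d_i-J.\end{aligned}\tag{16}$$

Here $d_e,d_e'$ are the dimensions at the two ends of $e$, the last sum runs over the legs of the component, and the $+1$ allows for the exceptional vertex. Terms with $J<2nL$ vanish identically by (15). For all other terms,

$$\omega\le D+1-2nL\le-1.\tag{17}$$

This proves Statement 1, overlapping divergences included.

In particular, loop momenta may be shifted freely, so all surface terms associated with momentum routing vanish. Index contractions and Fierz identities may also be used freely. This does not contradict [9], because the regulated value is fixed by the action and is not a function of the light integrand alone.

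We turn to the Ward identities.

**Statement 2.** *Let $S$ be regular, with $2n\ge D+2$. Let $\delta\Phi_i=X_i$ be a local polynomial variation whose monomials satisfy $r+u+\sum d\le d_i+1$. Then, to all orders and at finite $\Lambda$, the insertion*

$$\int d^Dx\,\Big\langle X_i\Big(\frac{\delta S}{\delta\Phi_i}-J_i\Big)\Big\rangle\tag{18}$$

*has zero expectation value in the presence of the field sources $J_i$.*

We follow the diagrammatic argument of [3]. The vertices in (18) exceed (12) by at most one unit, so all graphs containing them converge absolutely. Split $S$ into its free and interaction parts. In the free part of (18), the kinetic operator acts on one propagator and turns it into the identity. There are three possibilities for the other end of that line.

- It ends on a source $J_i$. These graphs cancel the last term of (18).
- It ends on an interaction vertex. The line is contracted to a point, and these graphs cancel the interaction part of (18). Identifying the integrals requires only an affine change of loop momenta with unit Jacobian, which is legitimate by Statement 1.
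- It ends on $X_i$ itself. This is the Jacobian of the variation. The line is an identity kernel at coincident $\theta$, acted on by the derivatives in $\delta X_i/\delta\Phi_i$. By dimension there is at most one $\partial_a$ among them, so the integrand vanishes by (15).

This proves Statement 2.

Apply it to $X_i=\delta S/\delta K_i$ and $\delta\bar c=B$, for any regular action satisfying (6), and then set all heavy sources to zero. In the resulting identity each derivative $\delta/\delta K_i$ is multiplied by the corresponding $J_i$, so only light derivatives survive. The Legendre transform $\Gamma$ with respect to the light sources therefore obeys

$${\cal S}(\Gamma)=0\qquad\text{at finite }\Lambda,\tag{19}$$

where ${\cal S}$ now contains only the light fields. This is the Slavnov-Taylor identity of the original theory, with no regulator fields in it and no breaking term that depends on the regulator.

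For scalar graphs with light external legs, the regulator can be written in closed form. Introduce Schwinger parameters and put $x_e=e^{-\alpha_e\Lambda^2}$. The kernel of $x_e^{\,\ell}$ is Mehler's kernel in dimension $-2n$, so the $\theta$ integral is Gaussian. It multiplies the usual parametric integrand by

$$W=\Big[\det Q\,\prod_e(1-x_e^2)\Big]^n,\qquad Q=1+\sum_{e=(vv')}\frac{x_e^2(E_{vv}+E_{v'v'})-x_e(E_{vv'}+E_{v'v})}{1-x_e^2},\tag{20}$$

where $E_{vv'}$ are matrix units. The bracket is known as the inverse weighted Ihara zeta function of the graph [18].

For the overlapping two-loop self-energy of [1], let $x_1,x_2,x_3$ be the products of the $x_e$ along its three chains of lines. Then

$$W=\big[(1-x_1x_2-x_1x_3-x_2x_3)^2-4x_1^2x_2^2x_3^2\big]^n.\tag{21}$$

This vanishes to order $n$ in the $\alpha_e$ when any one loop shrinks, and to order $2n$ when the whole graph shrinks, in agreement with (15).

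## IV. Higher order renormalization

The regulated versions of the basic integrals of [1] are, with $M_j$ as in (9),

$$I^{(r)}_{log}(m^2)=\int_k\sum_j\frac{c_j}{(k^2+M_j^2)^w}\,\ln^{r-1}\frac{k^2+M_j^2}{\lambda^2}.\tag{22}$$

Substitute $k^2=M_j^2(e^z-1)$ in each term. The contributions of the upper limit cancel because $\sum_jc_j=0$, leaving

$$I^{(r)}_{log}(m^2)=-b_w\sum_jc_j\,P_r\Big(\ln\frac{M_j^2}{\lambda^2}\Big),\qquad P_r(y)=\frac{y^r}r+\int_0^\infty\!dz\,\big[1-(1-e^{-z})^{w-1}\big](y+z)^{r-1}.\tag{23}$$

Since $P_1'=1$ and $P_r'=(r-1)P_{r-1}$ for $r\ge2$, the known relations of IReg [1,6] hold exactly at finite cutoff:

$$\begin{aligned}I^{(r)}_{log}(m^2)&=I^{(r)}_{log}(\lambda^2)-b_w\Big[P_r\Big(\ln\frac{m^2}{\lambda^2}\Big)-P_r(0)\Big],\\ \lambda^2\frac{d}{d\lambda^2}I^{(r)}_{log}(\lambda^2)&=-(r-1)\big[I^{(r-1)}_{log}(\lambda^2)+b_wP_{r-1}(0)\big]\qquad(r\ge2).\end{aligned}\tag{24}$$

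For $r=1$ the derivative is $-b_w$.

By (23), $I^{(r)}_{log}(\lambda^2)$ is a polynomial in $t=\ln(\Lambda^2/\lambda^2)$ with leading term $b_wt^r/r$. Hence $1,I^{(1)}_{log},\dots,I^{(L)}_{log}$ form a basis of the polynomials of degree at most $L$ in $t$. What remains to be proved is that the divergences are local, invariant and of this form, and that they can be subtracted within the class of regular actions.

We use two published results. Below, local functionals are polynomial in the light masses, which count towards their dimension.

*Large mass expansion* [19]. Consider a minimally subtracted Euclidean graph whose heavy masses, of order $\Lambda$, tend to infinity. Its asymptotic expansion is a sum over subgraphs which contain all heavy lines and whose components are one-particle irreducible with respect to light lines. Each such subgraph is Taylor expanded in its external momenta and light masses. After summing over graphs, the light Green functions are those of a minimally subtracted local action $S_{\rm eff}$. With subtraction scale $\lambda$, an $l$-loop term of dimension $\delta$ in $S_{\rm eff}$ has coefficient $\Lambda^{D-\delta}$ times a polynomial in $t$ of degree at most $l$.

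*Stability* [20]. Let ${\cal B}$ be the linearization of ${\cal S}$ at the original classical action, with $G$ semisimple. Every local Poincaré invariant functional $\Delta$ of ghost number zero with ${\cal B}\Delta=0$ has the form

$$\Delta=Y+{\cal B}X.\tag{25}$$

Here $Y$ is a gauge invariant functional of the gauge and matter fields alone, and $X$ has ghost number $-1$. Both are local and have the dimension of $\Delta$. The doublets $(\bar c,B)$ and $(\eta,\mu)$ enter only through ${\cal B}X$. Masses are included by applying the massless result order by order in them, which terminates by dimension. Without gauge fields, (25) is trivial.

**Statement 3.** *Let $G$ be semisimple or absent. There is a regular bare action $S_0=S+O(\hbar)$, with ${\cal S}(S_0)=0$, whose light Green functions have finite limits as $\Lambda\to\infty$ at every order. The limits are renormalized Green functions of the original theory and satisfy (19). Once lower orders have been renormalized, the divergence at order $\hbar^L$ is*

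$$\Delta^{(L)}=\sum_{r=1}^LI^{(r)}_{log}(\lambda^2)\,\Delta_r+\sum_{a\ge1}\sum_{b=0}^L\Lambda^at^b\,\Delta_{ab},\tag{26}$$

*where $\Delta_r$ and $\Delta_{ab}$ are local, independent of $\Lambda$, and annihilated by ${\cal B}$. Exactly this quantity is subtracted.*

The proof is an induction of the type introduced by Zinn-Justin [21].

To apply the large mass expansion, continue the measures and denominators to dimension $D-2\epsilon$, keeping the numerators in dimension $D$. The expansion (13) and the cancellation (15) are unaffected. Every mode-summed subgraph is thus regular at $\epsilon=0$, and minimal subtraction removes nothing from it. Our amplitudes therefore equal the minimally subtracted amplitudes of a theory with finitely many massive fields, to which [19] applies. Evanescent terms in $S_{\rm eff}$ are traded for ordinary terms of the same dimension by Bonneau's identities [22]. The continuation serves only to establish locality, and need not respect any symmetry.

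The induction hypothesis has three parts:

- $S_0$ is regular and satisfies ${\cal S}(S_0)=0$.
- Its coefficients of order $\hbar^l$ are polynomials in $\Lambda$, the light masses and $t$, of degree at most $l$ in $t$.
- The terms of dimension at most $D$ in $S_{\rm eff}$ are independent of $\Lambda$ through order $\hbar^{L-1}$.

For $L=1$ this holds with $S_0=S$, because the light tree amplitudes are unchanged.

*First step: locality.* In a graph of $S_{\rm eff}$ of order $\hbar^L$ with at least one loop, every vertex has order less than $L$. Such a vertex is either independent of $\Lambda$ or vanishes as $\Lambda^{-1}$ times a power of $t$. These graphs have finite limits. The only divergence is then the $\Lambda$-dependent part of the order $\hbar^L$ terms of dimension at most $D$ in $S_{\rm eff}$. Writing its logarithmic part in the basis above gives

$$\Gamma^{(L)}=\Delta^{(L)}+\Gamma^{(L)}_{\rm fin}+o(1),\tag{27}$$

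with $\Delta^{(L)}$ of the form (26) and $\Gamma^{(L)}_{\rm fin}$ independent of $\Lambda$.

*Second step: invariance.* Equation (19) holds for $S_0$. At order $\hbar^L$ it expresses ${\cal B}\Gamma^{(L)}$ as a finite sum of products of lower order vertex functions, all of which have limits. Hence ${\cal B}\Delta^{(L)}$ stays bounded as $\Lambda\to\infty$. No nontrivial linear combination of the coefficient functions in (26) is bounded, so

$${\cal B}\Delta_r={\cal B}\Delta_{ab}=0.\tag{28}$$

Applying (25) to each coefficient gives $\Delta^{(L)}=Y_L+{\cal B}X_L$.

*Third step: subtraction.* For a local functional $F$ of the light fields and sources, let $\hat F$ be obtained by making them $\theta$-dependent and averaging the density with (1). If $F$ has dimension at most $D$, then $\hat F$ satisfies (12).

The transformations of $A_\mu$, $\phi$ and $\psi$ contain neither $\partial_a$ nor the added fields. Consequently $\hat Y_L$ is invariant under the full $\theta$-dependent gauge group, and $S-\sum_{l\le L}\hbar^l\hat Y_l$ satisfies (6).

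To include $X_L$, let ${\cal B}_\Sigma$ be the linearization of ${\cal S}$ at an action $\Sigma$. Let $U_L$ be the flow, from $\tau=0$ to $\tau=1$, of

$$\frac{d\Sigma}{d\tau}=-\hbar^L\,{\cal B}_\Sigma\hat X_L.\tag{29}$$

Along this flow $d{\cal S}(\Sigma)/d\tau=-\hbar^L{\cal B}_\Sigma^2\hat X_L$. By the Jacobi identity, the right-hand side is proportional to the antibracket of ${\cal S}(\Sigma)$ with $\hat X_L$. The flow therefore preserves ${\cal S}(\Sigma)=0$. It also preserves locality and the bound (12), and produces finitely many terms at each order in $\hbar$. We set

$$S_0=U_L\cdots U_1\Big(S-\sum_{l\le L}\hbar^l\hat Y_l\Big).\tag{30}$$

This satisfies the first two parts of the hypothesis. It differs from the previous bare action by $-\hbar^L(\hat Y_L+{\cal B}_S\hat X_L)+O(\hbar^{L+1})$.

At order $\hbar^L$ this change affects $S_{\rm eff}$ only through its value at vanishing heavy fields and sources. There, the derivatives of $\hat X_L$ with respect to heavy variables vanish by orthogonality. The change is thus $-(Y_L+{\cal B}X_L)=-\Delta^{(L)}$, which closes the induction.

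In the limit, $S_{\rm eff}$ is the original action plus finite local terms of dimension at most $D$ and order at least $\hbar$. It therefore defines a renormalization of the original theory, and (19) passes to the limit. This proves Statement 3.

The subtraction (26) is minimal in the sense of IReg: the basic logarithmic integrals are removed as they stand, and power divergences are removed completely. The divergences are polynomial in $\mu$, so no infrared logarithm enters them. The limit $\mu\to0$ is taken afterwards and is the ordinary infrared problem of the renormalized theory.

Finally, compare two choices of $n$ or $\lambda$. At the lowest order where the limits differ, their difference is local and annihilated by ${\cal B}$. By (25) and iteration, they are related by a finite invariant renormalization of parameters and fields. Thus $\lambda$ is the renormalization group scale, and the choice of $n$ is a choice of scheme.

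## V. Supersymmetric gauge theories

Consider an $N=1$ theory with a vector superfield ${\cal V}$ and chiral superfields $\varphi$ in a real representation. Its superpotential $W_0(\varphi)$ has a nondegenerate mass term and possibly a cubic term. We denote the superspace coordinates by $\vartheta,\bar\vartheta$, and let all superfields depend also on $\theta^a$.

We add three chiral superfields: a connection $\Omega_a$, an adjoint two-form $T_{ab}$, and a one-form $\tilde\varphi_a$ in the representation of $\varphi$. As in the superfield description of ordinary extra dimensions [23], define

$$\nabla_a=\Lambda\partial_a+\Omega_a,\qquad\bar\nabla_a=\Lambda\partial_a-\Omega_a^\dagger,\qquad Z_a=e^{-{\cal V}}\bar\nabla_ae^{{\cal V}}-\nabla_a.\tag{31}$$

Under a chiral gauge transformation $U$,

$$e^{\cal V}\to(U^\dagger)^{-1}e^{\cal V}U^{-1},\qquad\nabla_a\to U\nabla_aU^{-1},\qquad\bar\nabla_a\to(U^\dagger)^{-1}\bar\nabla_aU^\dagger,$$

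so that $Z_a\to UZ_aU^{-1}$.

The regulated action is the average (1) of four contributions:

- the gauge kinetic term;
- the canonical covariant kinetic terms of $\varphi$, $\tilde\varphi_a$ and $T_{ab}$;
- the term $\int d^4\vartheta\,{\rm tr}\,Z^aZ_a$, normalized to contain the term $\frac12F_{\mu a}F_\mu{}^a$ of (4);
- the superpotential

$$W=W_0(\varphi)+\tilde\varphi^a\nabla_a\varphi+\frac\Lambda2\tilde\varphi^a\tilde\varphi_a+\frac1{2g}T^{ab}\cdot[\nabla_a,\nabla_b]+\frac\Lambda4T^{ab}\cdot T_{ab}.\tag{32}$$

The dot is the invariant product on the Lie algebra. Every term is gauge invariant. Every term is also supersymmetric, because $\partial_a$ commutes in the graded sense with the supersymmetry generators.

We use the Wess-Zumino gauge and keep the auxiliary fields. The anti-Hermitian part of the scalar component of $\Omega_a$ is $gA_a$, and we fix the gauge as in (5). The operator $s$ is now the extended BRST operator, which includes supersymmetry and translations through constant ghosts [24,25]. The term multiplied by $\eta$ also contains a gaugino mass term.

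**Statement 4.** *For $n\ge3$, the light sector of this action is the original theory and all its Feynman integrals converge absolutely. The extended Slavnov-Taylor identity, which expresses both gauge invariance and supersymmetry, holds at finite $\Lambda$ to all orders. If the original theory has the stability property (25), with $Y$ supersymmetric, then Statement 3 holds for it.*

We check the spectrum first, using the projectors of rule 2. A vector multiplet with $\ell=j\ge1$ absorbs the corresponding exact part of $\Omega_a$ and acquires mass $\sqrt j\,\Lambda$. The part of $\Omega_a$ annihilated by $d^\dagger$ mixes with the exact part of $T_{ab}$. Their mass matrix has a vanishing first diagonal entry and nonzero off-diagonal entries proportional to $\sqrt\ell\,\Lambda$, so it is invertible. The rest of $T_{ab}$ has a mass of order $\Lambda$. The pair $(\varphi,\tilde\varphi_a)$ has the mass matrix (8). Only the constant modes of ${\cal V}$ and $\varphi$ remain light, and, as before, no term is linear in a heavy field.

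In the Wess-Zumino gauge ${\cal V}^3=0$. The component action and the transformations are then polynomial, and each $\partial_a$ comes with a factor $\Lambda$. The vertices satisfy (12). The propagators are those of vectors, scalars, Weyl fermions and auxiliary fields with mass operators of first order in $\partial_a$, or squared mass operators of second order, so they are regular.

The only new feature is that the constant ghosts have negative dimensions, $-\frac12$ and $-1$. However, every field, source and constant ghost has a non-negative sum of dimension and ghost number. The legs of a subgraph, constant ghosts included, have total ghost number zero, or one if it contains the Ward identity insertion. Hence $\sum_{\rm ext}d_i\ge-1$. Since the extended $s$ preserves dimension, this uses up only the extra unit allowed in (16). For the same reason, the Jacobian term contains at most one $\partial_a$. Statements 1 and 2 and equation (19) follow as before.

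Lastly, with auxiliary fields the transformations of the multiplets ${\cal V}$ and $\varphi$ contain neither $\partial_a$ nor the added multiplets. An invariant $Y$ therefore gives an invariant $\hat Y$, and the proof of Statement 3 applies unchanged. This proves Statement 4.

Stability is a property of the classical theory and does not involve the regulator. For semisimple $G$, Brandt [25] showed that the nontrivial solutions are standard superspace integrals which leave the transformations with auxiliary fields unchanged. His explicit computation has no superpotential. With masses included as in Section IV, it covers super-Yang-Mills theory and supersymmetric QCD. Cubic superpotentials are treated in the Landau gauge in [24]. For a general superpotential we keep stability as a hypothesis.

## VI. Conclusions

We have constructed, at every loop order, a regulator of the kind that IReg assumes. It is a local action with finitely many fields and no higher derivatives. Each loop lowers the degree of divergence by $2n$, so all integrals converge absolutely and no pre-regularization is needed. Surface terms vanish, and the non-abelian and supersymmetric identities hold at finite cutoff. Under the conditions of Statements 3 and 4, the divergences are displayed as basic integrals in one internal momentum, apart from powers of the cutoff, and are subtracted without symmetry-restoring counterterms.

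The result has limits. The terms $\Lambda\chi^a\chi_a$ and $\Lambda\tilde\varphi^a\tilde\varphi_a$ require a real representation, so chiral gauge theories, including the Standard Model, are not covered. These terms also break global chiral symmetry, and without supersymmetry fermion masses may receive an additive renormalization. We have not shown that the integrand-level algorithm of [6] is itself invariant, and its finite parts may differ from ours. Finally, the construction is perturbative and does not regulate on-shell infrared divergences.
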